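\documentclass[11pt]{amsart}
\usepackage[a4paper,hmargin=3.2cm,vmargin=3.5cm]{geometry}
\usepackage{amssymb,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\C{\mathbb C}
\newcommand\R{\mathbb R}
\newcommand\Z{\mathbb Z}
\newcommand\h{\mathbb H}
\newcommand\Lcal{\mathcal L}
\newcommand\II{\mathrm{II}}
\newcommand\Ric{\mathrm{Ric}}
\newcommand\dist{\mathrm{dist}}
\newcommand\area{\mathrm{area}}

\begin{document}

\begin{center}
{\bf\Large Complete bounded CMC surfaces in Riemannian\\ \smallskip 3-manifolds with arbitrary complex structure}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

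\bigskip

\begin{quote}
{\small
\noindent{\bf Abstract}\ \
Any Riemannian metric on a $3$-manifold can be changed, by a uniformly small conformal factor supported in a small ball, so that every open Riemann surface becomes the complex structure of a complete surface of constant mean curvature $H$ inside that ball. This holds for all $H$ in a bounded interval given in advance, and it persists for all $C^3$-nearby metrics. The surfaces are stable and have bounded curvature. In particular, a generic smooth metric on a noncompact $3$-manifold contains complete bounded surfaces of every constant mean curvature and every open conformal type. No holomorphic representation formula is available here. Its place is taken by a Belyi type theorem for branched coverings of a torus whose complex structures have been deformed by a local rule.

\smallskip
\noindent{\bf Keywords}\ \ Constant mean curvature surface, minimal surface, Riemann surface, Calabi--Yau problem, branched covering, quasiconformal map.

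\smallskip
\noindent{\bf Mathematics Subject Classification (2020)}\ \ 53A10, 53C42, 30F20, 30C62.}
\end{quote}

\section{Introduction}\label{sec:intro}

\noindent Every open Riemann surface is the complex structure of a complete minimal surface in $\R^3$ \cite{AL}, and of a complete surface of constant mean curvature $1$ in hyperbolic space $\h^3$ \cite{ACH}. We prove that this phenomenon requires neither symmetry of the ambient space nor a special value of the mean curvature. It occurs for an open set of metrics on every $3$-manifold, and it takes place inside a compact set. We abbreviate constant mean curvature $H$ by CMC-$H$. Riemann surfaces are connected and Riemannian metrics are smooth.

\begin{theorem}\label{th:main}
Let $(N,g_0)$ be a Riemannian $3$-manifold, $U\subset N$ be a nonempty open set, and $\varepsilon,H_0>0$. There are a closed coordinate ball $B\subset U$, a smooth function $f$ supported in $\mathring B$ with $|f|<\varepsilon$, a neighborhood $\mathcal U$ of $e^{2f}g_0$ in the $C^3(B)$ topology, and a number $C>0$ with the following property.

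For every metric $g\in\mathcal U$, every $H\in[-H_0,H_0]$, and every open Riemann surface $M$, there is a complete conformal CMC-$H$ immersion $X\colon M\to(B,g)$ such that:
\begin{enumerate}[label=\rm(\roman*)]
\item The second fundamental form of $X$ satisfies $|\II|\le C$.
\item $X$ is uniformly stable: if $\nu$ is its unit normal, then
\[
\int_M |\nabla\phi|^2-\big(|\II|^2+\Ric(\nu,\nu)\big)\phi^2\ \ge\ \frac1C\int_M\phi^2
\quad\text{for all }\phi\in C_c^\infty(M).
\]
\end{enumerate}
\end{theorem}

The proof is completed in Section \ref{sec:proof}. The metric is chosen before $M$, which may have punctures, infinite genus, or uncountably many ends. The map $X$ has no branch points.

The known results with arbitrary complex structure in $\R^3$ and $\h^3$ rest on the representation formulas of Weierstrass and Bryant \cite{Br}, which turn the question into one about holomorphic null curves; see \cite{AFL}. The Euclidean theorem is due to Alarc\'on and L\'opez \cite{AL}, and the hyperbolic one to Alarc\'on, Castro-Infantes, and Hidalgo \cite{ACH}. Alarc\'on and Hidalgo \cite{AH} later obtained proper CMC-$1$ immersions. We know of no earlier result of this kind for an open set of metrics on a closed manifold, or for arbitrary small perturbations of a metric along the surfaces.

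Theorem \ref{th:main} also bears on the conformal Calabi--Yau problem, which asks for the complex structures of complete {\em bounded} surfaces. After Nadirashvili's disc \cite{Na}, every bordered Riemann surface was realized as a complete bounded minimal surface in $\R^3$ \cite{ADFL} and as a complete bounded CMC-$1$ surface in $\h^3$ \cite{AF}. In both cases the maximum principle excludes all parabolic surfaces. In the metrics of Theorem \ref{th:main} there is no restriction on the complex structure, even for stable surfaces. By contrast, a complete noncompact oriented stable minimal surface in an oriented $3$-manifold of nonnegative scalar curvature is conformally $\C$ or $\C\setminus\{0\}$, by Fischer-Colbrie and Schoen \cite{FS}.

Call a metric on $N$ {\em $H$-universal} if every open Riemann surface admits a complete conformal CMC-$H$ immersion into $N$ with relatively compact image.

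\begin{corollary}\label{co:generic}
Let $N$ be a $3$-manifold.
\begin{enumerate}[label=\rm(\alph*)]
\item For each $H_0>0$ there is a $C^3$-open and $C^0$-dense set of metrics on $N$ which are $H$-universal for all $|H|\le H_0$.
\item If $N$ is noncompact, then the metrics which are $H$-universal for all $H\in\R$ form a residual set in the compact-open $C^\infty$ topology.
\item For every $k$, the Euclidean metric on $\R^3$ has $0$-universal compactly supported perturbations of arbitrarily small uniform $C^k$ norm.
\end{enumerate}
\end{corollary}

In (a), $C^0$ density cannot be improved to $C^1$ density; see Remark \ref{re:sharp}. The method does not decide whether a given metric is universal, and it does not give embedded surfaces. For instance, we do not know whether every metric on the $3$-sphere is $0$-universal.

We turn to the complex analytic result behind Theorem \ref{th:main}. Let $T=\C/\Lambda$ be a complex torus, with a fixed arc issuing from $0$. A {\em $T$-surface} is a connected surface $S$ with a continuous map $\pi\colon S\to T$ such that:
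\begin{itemize}
\item $\pi$ is a local homeomorphism off a discrete subset of $\pi^{-1}(0)$, the set of {\em branch points}. At a branch point $\pi$ is topologically equivalent to $z\mapsto z^3$, and one of the three lifts of the germ of the fixed arc is marked.
\item The {\em flat metric} on $S$, that is, the length metric pulled back from $T$, is complete.
\end{itemize}
By completeness paths can be lifted, so $\pi$ is a branched covering. In particular, each component of the preimage of a disc about $0$ is a disc mapped with degree $1$ or $3$. Let $J_S^0$ be the complex structure which makes $\pi$ holomorphic. A {\em morphism} from an open subset of a $T$-surface to a $T$-surface is a local homeomorphism respecting the projections and the marks. Two quasiconformally equivalent complex structures are {\em $\eta$-close} on a set if the Beltrami coefficient of one with respect to the other has modulus at most $\eta$ almost everywhere on that set.

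\begin{definition}\label{def:rule}
A {\em local rule} assigns to every $T$-surface $S$ a complex structure $J_S$ so that the following hold.
\begin{enumerate}[label=\rm(\Alph*)]
\item\label{A} The identity $(S,J_S^0)\to(S,J_S)$ is $Q$-quasiconformal, with $Q$ independent of $S$.
\item\label{B} $J_S=J_S^0$ if $S$ has no branch points.
\item\label{C} For each $\eta>0$ there is $L>0$ such that, whenever $\Phi\colon V\to S'$ is a morphism and $V\subset S$ contains the flat $L$-neighborhood of a set $E$, the structures $J_S$ and $\Phi^*J_{S'}$ are $\eta$-close on $E$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{th:rule}
For every local rule and every open Riemann surface $M$, there is a $T$-surface $S$ such that $(S,J_S)$ is biholomorphic to $M$.
\end{theorem}

The closest earlier work is that of Bishop and Rempe \cite{BR}. They proved that every open Riemann surface covers the sphere with three branch values, and announced the existence of finite type maps to a torus with one singular value. We borrow their scheme: build an almost holomorphic map on a compact piece of $M$, correct the complex structure of the piece, and embed it back into $M$. Two further points are needed here. All branch points must have local degree three and be very far apart, which we achieve with a lacunary product in Section \ref{sec:extension}. Moreover, $J_S$ is not explicit, and its restriction to a compact piece depends on all later choices. This is dealt with in Section \ref{sec:belyi}.

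To pass to CMC surfaces, we construct in Section \ref{sec:model} a metric on $\R^3$ with two stable minimal planes. One is flat. The other is immersed and asymptotic to the triple cover of the first, with a piece of Enneper's surface in place of the branch point. In Section \ref{sec:cmc} we close up the flat plane to a torus $T$ and attach a CMC immersion to every $T$-surface. The induced complex structures form a local rule. Inserting a model in a ball to get an open set of metrics with unusual minimal surfaces is an idea used, for other purposes, by Colding and Minicozzi \cite{CM} and by Colding and De Lellis \cite{CD}.

\section{Semi-global extension of maps into a torus}\label{sec:extension}

\noindent In this section and the next we fix $T=\C/\Lambda$, an open Riemann surface $M$, and a holomorphic immersion $z\colon M\to\C$, which exists by \cite{GN}. Derivatives, norms of forms, distances, and areas on $M$ are taken with respect to $z$, unless they are called flat.

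We use two classical facts about an open Riemann surface; see \cite[Chapter 1]{AFL}. First, it carries holomorphic $1$-forms with arbitrarily prescribed periods. Second, a continuous map to $\C\setminus\{0\}$ which is holomorphic near a Runge compact set is, on that set, a uniform limit of holomorphic maps to $\C\setminus\{0\}$. Here a compact set is {\em Runge} if its complement has no relatively compact components.

Let $K\subset\mathring K'$ be connected compact domains in $M$ with real analytic boundaries, with $K$ Runge, and put $W=K'\setminus\mathring K$. Every component of $W$ meets both boundaries $bK$ and $bK'$. Hence the components of $bK$ are part of a basis of $H_1(W,\Z)$.

Let $h$ be harmonic on $W$, equal to $0$ on $bK$ and to $1$ on $bK'$. For small $c_0>0$ the set $A=\{h\le c_0\}$ is a thin collar of $bK$ on which $dh\ne0$. Add to $8h/c_0-4$ the real part of a primitive of a small holomorphic form with imaginary periods. In this way we get a harmonic function $v$ near $W$ whose conjugate periods lie in $2\pi\mathbb Q$. So
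\[
|\varphi|=e^{\ell v}
\]
for an integer $\ell\ge1$ and a holomorphic function $\varphi$ near $W$. If the perturbation is small, then $dv\neq0$ on $A$, $v<-3$ on $bK$, $v>3$ on $\overline{W\setminus A}$, and $\{v\le a\}$ is a collar of $bK$ for $|a|\le3$.

A holomorphic map $\pi$ from a neighborhood of $A$ to $T$ is said to have {\em size} $n>0$ if
\begin{equation}\label{eq:size}
n^2\le|\pi'|\le e^n\quad\text{on }A.
\end{equation}

\begin{lemma}\label{le:extension}
Given $\eta\in(0,1)$ and $L>0$, there is $n_0$ with the following property. If $\pi$ has size $n\ge n_0$, then for all large integers $k$ there are a smooth map $\hat\pi_k\colon W\to T$ and a finite set $Z_k\subset\{|v|\le1\}$ such that:
\begin{enumerate}[label=\rm(\alph*)]
\item\label{a} $\hat\pi_k=\pi$ on $\{v\le-2\}$.
\item\label{b} Near each point of $Z_k$ the map $\hat\pi_k$ is holomorphic, and at that point it has value $0$ and local degree $3$. On $W\setminus Z_k$ we have $|\bar\partial\hat\pi_k|<\eta|\partial\hat\pi_k|$.
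\item\label{c} There is a set $\Delta_k\subset A$ of area less than $\eta$ such that every path from $Z_k$ to $W\setminus\Delta_k$ is mapped by $\hat\pi_k$ to a path of length greater than $L$.
\item\label{d} $\hat\pi_k$ is holomorphic near $\{v\ge2\}$, and $\lambda_k\le|\hat\pi_k'|\le\lambda_k^C$ on this set, where $\lambda_k\to\infty$ and $C$ is independent of $k$.
\end{enumerate}
\end{lemma}

\begin{proof}
The letters $c,C$ denote positive constants independent of $\pi$, $n$, and $k$. We assume throughout that $n$ is large.

Put $\omega=d\pi$. The restriction $H^1(W,\Z)\to H^1(A,\Z)$ is onto, so $\omega/dz$ extends from a neighborhood of $A$ to a continuous zero-free function near $W$. The set $A$ is Runge in a small regular neighborhood of $W$. Hence there is a zero-free holomorphic form $\tilde\omega$ near $W$ with $|\tilde\omega-\omega|\le1$ on $A$.

Choose a multiple $n_1$ of $\ell$ in $[n,2n]$ and set
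\[
n_i=4^{i-1}n_1,\qquad a_i=1-2^{1-i},\qquad \varphi_i=e^{-n_ia_i}\varphi^{n_i/\ell},\qquad
\Omega=\tilde\omega\prod_{i=1}^k(1+\varphi_i)^2.
\]
Thus $|\varphi_i|=e^{n_i(v-a_i)}$. Let $Z_k$ be the zero set of $\Omega$. It consists of finitely many double zeros on the curves $\{v=a_i\}$. On $\{v\le-1\}$ we have $\sum|\varphi_i|\le2e^{-n}$, so the upper bound in \eqref{eq:size} gives
\begin{equation}\label{eq:close}
|\Omega-\omega|\le C\quad\text{on }\{v\le-1\}.
\end{equation}

Next we bound $\Omega$ from below on $A$. At a point of $A$, let $i\le k$ minimize $|v-a_i|$. For $l\ne i$ we have $|v-a_l|\ge|a_i-a_l|/2\ge2^{-l-1}$, and so $n_l|v-a_l|\ge2^{l-3}n$. Also $v>a_l$ if $l<i$, and $v<a_l$ if $l>i$. Therefore $|1+\varphi_l|\ge4$ for $l<i$, while $\prod_{l>i}|1+\varphi_l|\ge1/2$. The lower bound in \eqref{eq:size} now yields
\begin{equation}\label{eq:lower}
|\Omega|\ge c\,n_i^2\,|1+\varphi_i|^2
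\end{equation}
at that point.

The function $\varphi_i$ maps $\{|v|\le3\}$ onto a round annulus as an unbranched covering. Near a zero $p$ of $1+\varphi_i$ we use the coordinate $\xi=\log(-\varphi_i)$ with $\xi(p)=0$. Let $\Delta(p)=\{|\xi|\le1\}$ and $\Delta'(p)=\{|\xi|\le1/2\}$. We have $cn_i\le|d\xi|\le Cn_i$ and $\Delta(p)\subset\{|v-a_i|\le1/n_i\}$. So the discs $\Delta(p)$, $p\in Z_k$, are pairwise disjoint, and their union $\Delta_k$ has area at most $C/n$. By \eqref{eq:lower},
\begin{equation}\label{eq:lower2}
|\Omega|\ge cn^2\ \text{ on }A\setminus\bigcup_p\Delta'(p),\qquad
|\Omega|\ge cn_i^2\ \text{ on }\Delta(p)\setminus\Delta'(p).
\end{equation}

We now correct the periods. Fix a basis of $H_1(W,\Z)$ containing the components of $bK$, and holomorphic forms dual to it. There is a linear combination $\beta$ of these forms such that $\Omega+\beta$ has the same periods as $\omega$ on the components of $bK$, and has periods in $\Lambda$ on the other basis cycles. By \eqref{eq:close} and the compactness of $T$, we may take $|\beta|\le C$ on $W$. Let $\Pi\colon W\to T$ be holomorphic with $d\Pi=\Omega+\beta$.

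The map $\hat\pi_k$ is obtained by changing $\Pi$ in two places. On $\{v\le-1\}$ we can write $\Pi=\pi+b$ modulo $\Lambda$, where $b$ is a holomorphic function. By \eqref{eq:close}, after subtracting a lattice vector on each component, $|b|+|db|\le C$. There we put
\[
\hat\pi_k=\pi+\psi(v)\,b,
\]
where $\psi$ is a fixed cutoff function vanishing on $(-\infty,-2]$ and equal to $1$ near $-1$.

On $\Delta(p)$ we write $\Pi=F+b_p$ modulo $\Lambda$, where $F=\int_p\Omega$ and $|b_p|+|db_p|\le C$. There we put
\[
\hat\pi_k=F+\tilde\psi(|\xi|)\,b_p,
\]
where $\tilde\psi$ is a fixed cutoff function vanishing on $[0,1/2]$ and equal to $1$ near $1$.

Condition \ref{a} is clear. On $\Delta'(p)$ we have $\hat\pi_k=F$. Its only critical point is $p$, where it has value $0$ and local degree $3$. The difference $d\hat\pi_k-\Omega$ is bounded by $Cn_i$ on $\Delta(p)\setminus\Delta'(p)$, and by $C$ off $\Delta_k$. Comparing with \eqref{eq:lower2} gives \ref{b} on $A$. A path crossing $\Delta(p)\setminus\Delta'(p)$ has length at least $c/n_i$, so its image has length at least $cn_i\ge cn$. This gives \ref{c}.

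Finally, on $\{v\ge2\}$ we have $e^{n_i}\le|\varphi_i|\le e^{Cn_i}$ for all $i$. The zero-free form $\tilde\omega$ does not depend on $k$. Hence $e^{n_k}\le|\Omega+\beta|\le e^{Cn_k}$ on this set for all large $k$. This proves \ref{d}, and also \ref{b} on $W\setminus A$.
\end{proof}

\section{A Belyi type theorem for local rules}\label{sec:belyi}

\noindent This section contains the proof of Theorem \ref{th:rule}. We start with a variant of the re-embedding result in \cite{BR}, and give a direct proof. For the basic facts on quasiconformal maps see \cite{AIM}.

\begin{lemma}\label{le:embed}
Let $G\subset\mathring K$ be smoothly bounded compact domains in $M$, and let $\kappa<1$ and $\epsilon>0$. There is $\delta>0$ with the following property. If $\mu$ is a Beltrami coefficient on $K$ with $|\mu|\le\kappa$ and $\int_K|\mu|<\delta$, then there is a quasiconformal embedding $\Phi$ of a neighborhood of $G$ into $M$ which has Beltrami coefficient $\mu$ and moves points by less than $\epsilon$.
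\end{lemma}

\begin{proof}
Solving a Cousin problem on the Stein manifold $M\times M$, we find a function $E(p,q)$, holomorphic off the diagonal, such that $E(p,q)-1/(z(p)-z(q))$ is holomorphic near the diagonal. Define
\[
\mathcal Cu(p)=\frac1\pi\int_KE(p,q)\,u(q)\,d\area(q),\qquad \mathcal Bu=\partial_z\mathcal Cu.
\]
Then $\partial_{\bar z}\mathcal Cu=u$. For $s>2$ the operator $\mathcal C$ is bounded from $L^s(K)$ to $W^{1,s}(K)\subset C^0(K)$.

Take finitely many smooth real functions $\chi_i$, supported in discs on which $z$ is injective, with $\sum\chi_i^2=1$ on $K$. Let $\mathcal B_0=\sum\chi_i\mathcal S\chi_i$, where $\mathcal S$ is the planar Beurling transform in the coordinate $z$. Since $\mathcal S$ is an isometry of $L^2$, the Cauchy--Schwarz inequality gives $\|\mathcal B_0\|_{L^2(K)}\le1$. As $\mathcal B_0$ is bounded on $L^4$, interpolation provides $s>2$ with $\kappa\|\mathcal B_0\|_{L^s(K)}<1$. The kernel of $\mathcal B-\mathcal B_0$ is bounded, because
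\[
1-\sum\chi_i(p)\chi_i(q)=\frac12\sum\big(\chi_i(p)-\chi_i(q)\big)^2 .
\]
Thus $\|\mu\mathcal B\|_{L^s}\le\kappa\|\mathcal B_0\|_{L^s}+C\|\mu\|_{L^s}$, which stays below a constant less than $1$ when $\delta$ is small.

The function $F=z+\mathcal C(I-\mu\mathcal B)^{-1}\mu$ solves $F_{\bar z}=\mu F_z$, and $F\to z$ uniformly as $\delta\to0$. Let $\Phi(p)$ be the point near $p$ with $z(\Phi(p))=F(p)$. The map $\Phi$ is quasiregular, so it is open and discrete with positive local degrees. The preimages of a point near $G$ lie in a small disc about that point, on which $\Phi$ has degree one. Hence $\Phi$ is injective near $G$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:rule}]
Suppose that a point of a $T$-surface $S$ is at flat distance greater than $L$ from the branch points. The exponential map at that point is a morphism from a disc of radius $L$ in the $T$-surface $\C$ to $S$. By \ref{B} and \ref{C}, after enlarging $L=L(\eta)$ we get:
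\begin{enumerate}[label=\rm(\Alph*),start=4]
\item\label{D} $J_S$ is $\eta$-close to $J_S^0$ on the set of points at flat distance greater than $L$ from the branch points.
\end{enumerate}

\smallskip
{\em Choice of constants.} Exhaust $M$ by connected Runge compact domains $K_1\Subset K_2\Subset\cdots$ with real analytic boundaries. Apply the construction of Section \ref{sec:extension} to $K_j\subset K_{j+2}$. This gives $W_j$, $v_j$, and a collar $A_j$, which we take inside $\mathring K_{j+1}$. Put
\[
G_j=K_j\cup A_j,\qquad K_j(a)=K_j\cup\{v_j\le a\}\quad(|a|\le3).
\]
Choose a smoothly bounded compact neighborhood $G_j'\subset\mathring K_{j+1}$ of $G_j$.

Choose $\epsilon_j>0$ so small that every embedding $\Phi\colon G_{j+1}'\to M$ moving points by less than $\epsilon_j$ satisfies
\begin{equation}\label{eq:position}
G_{j+1}\subset\Phi(\mathring G'_{j+1}),\qquad\Phi(G_j')\subset\mathring K_{j+1},
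\end{equation}
and also $1/2\le|(\Phi^{-1})'|\le2$ on $A_{j+1}$ if $\Phi$ is holomorphic off $G_j$. We further ask that $\rho_j=\sum_{l\ge j}\epsilon_l$ be less than $\dist(K_j,bK_{j+1})$, and that the image of any continuous map $K_j\to M$ moving points by at most $\rho_j$ contain $K_{j-1}$. All this is possible by degree theory and the Cauchy estimates.

Let $\delta_j$ be given by Lemma \ref{le:embed} for $G_{j+1}'\subset\mathring K_{j+2}$, $\kappa=(2Q-1)/(2Q+1)$, and $\epsilon_j$. Choose $0<\eta_j\le1/(10j)$ with
\begin{equation}\label{eq:eta}
2\eta_j\big(\area(K_{j+2})+1\big)<\delta_j .
\end{equation}
Let $L_j\ge1$ be such that \ref{C} and \ref{D} hold for $\eta_j$. Finally, let $m_j$ be at least the number $n_0$ of Lemma \ref{le:extension} for $W_j,\eta_j,L_j$. We take it so large that, for any map of size at least $m_j$ on $A_j$,
\begin{equation}\label{eq:width}
\text{paths crossing }\{v_j\le-3\}\text{ or }\{-3\le v_j\le-2\}\text{ have flat length}>L_j .
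\end{equation}
None of these choices depends on the maps constructed below.

\smallskip
{\em The induction.} We shall construct quasiregular maps $\pi_j$ from a neighborhood of $G_j$ to $T$. Each has finitely many branch points, which lie in $\mathring K_j\cap\pi_j^{-1}(0)$, have local degree $3$, and are marked. In addition:
\begin{enumerate}[label=\rm(\roman*$_j$)]
\item $\pi_j$ is holomorphic near $A_j$ and has size at least $m_j$ there.
\item If a $T$-surface $S$ contains $K_j(-2)$, with the projection $\pi_j$ and its marks, then $J_S$ is $\eta_j$-close to the complex structure of $M$ on $K_j(-3)$.
\end{enumerate}
Start with $\pi_1=n^2z$ modulo $\Lambda$, for large $n$. Then (i$_1$) holds, and (ii$_1$) follows from \eqref{eq:width} and \ref{D}.

Assume that $\pi_j$ is given. Lemma \ref{le:extension} provides maps $\hat\pi_k$ on $W_j$. We extend them by $\pi_j$ to $K_{j+2}$ and mark the new branch points arbitrarily. By \ref{d} we can fix $k$ so large that $\hat\pi=\hat\pi_k$ has the following properties:
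\begin{enumerate}[label=\rm(\arabic*)]
\item\label{1} Paths crossing $\{2\le v_j\le3\}$ or $G_j'\setminus\mathring G_j$ have flat length greater than $L_j+L_{j+1}$.
\item\label{2} $2n^2\le|\hat\pi'|\le e^n/2$ on $\{v_j\ge2\}$, for some $n\ge m_{j+1}$.
\end{enumerate}
For \ref{2}, take $n=(\lambda_k/2)^{1/2}$.

By \ref{2} we can apply Lemma \ref{le:extension} again on $W_{j+1}$, then on $W_{j+2}$, and so on. This extends $\hat\pi|_{K_{j+1}}$ to all of $M$. By \eqref{eq:width} the resulting flat metric is complete, so we obtain an auxiliary $T$-surface $S^*$ whose underlying surface is $M$.

Let $\mu$ be the Beltrami coefficient of $J_{S^*}$ with respect to $M$ on $G_j$, and let $\mu=0$ on $K_{j+2}\setminus G_j$. On $K_j(-3)$ we have $|\mu|\le\eta_j$ by (ii$_j$). On $A_j$ we have $|\mu|\le\kappa$ by \ref{A} and \ref{b}. A point of $G_j\setminus(K_j(-3)\cup\Delta_k)$ is at flat distance greater than $L_j$ from every branch point of $S^*$. Indeed, this follows from \eqref{eq:width} for those in $K_j$, from \ref{c} for those in $Z_k$, and from \ref{1} for those outside $K_{j+1}$. Hence $|\mu|\le2\eta_j$ on this set, by \ref{D} and \ref{b}. Since $\area(\Delta_k)<\eta_j$, \eqref{eq:eta} gives $\int|\mu|<\delta_j$.

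Let $\Phi_j$ be the embedding given by Lemma \ref{le:embed}, and define
\[
\pi_{j+1}=\hat\pi\circ\Phi_j^{-1},
\]
with the transported marks. By \eqref{eq:position}, this map is defined near $G_{j+1}$ and its branch points lie in $\mathring K_{j+1}$. It is holomorphic off $\Phi_j(G_j)$. Condition (i$_{j+1}$) follows from \ref{2} and the bound on $(\Phi_j^{-1})'$.

To check (ii$_{j+1}$), let $S$ be a $T$-surface containing $(K_{j+1}(-2),\pi_{j+1})$. Then $\Phi_j$ is a morphism from $\mathring G_j'\subset S^*$ to $S$. By \ref{1} and \ref{C}, $\Phi_j^*J_S$ is $\eta_{j+1}$-close to $J_{S^*}$ on $G_j$. On that set $J_{S^*}$ is the pullback by $\Phi_j$ of the structure of $M$. This proves the assertion on $\Phi_j(G_j)$.

On $K_{j+1}(-3)\setminus\Phi_j(G_j)$ the structure of $M$ is $J_S^0$. A path from this set to a branch point of $S$ crosses either $\Phi_j(\{2\le v_j\le3\})$ or $\{-3\le v_{j+1}\le-2\}$. By \ref{1} and \eqref{eq:width} its flat length exceeds $L_{j+1}$, so \ref{D} applies. The induction is complete.

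\smallskip
{\em The limit.} By \eqref{eq:position} and \ref{a}, $\Phi_j$ embeds $K_j(-2)$ into $\mathring K_{j+1}$, and $\pi_{j+1}\circ\Phi_j=\pi_j$ on $K_j(-2)$. Let $S$ be the increasing union of the surfaces $K_j(-2)$ along these embeddings. The maps $\pi_j$ define a map $S\to T$. Its flat metric is complete by \eqref{eq:width}, so $S$ is a $T$-surface.

Let $\iota_j$ be the identification of the copy of $K_j$ in $S$ with $K_j\subset M$. Then $\iota_{j+1}=\Phi_j\circ\iota_j$. By the choice of the numbers $\rho_j$, the maps $\iota_j$ converge locally uniformly to a surjective map $\iota\colon S\to M$. By (ii$_j$), the Beltrami coefficient of the embedding $\iota_j$ with respect to $J_S$ is at most $\eta_j$, which tends to $0$. A nonconstant limit of such embeddings is injective and holomorphic. Hence $\iota\colon(S,J_S)\to M$ is a biholomorphism.
\end{proof}

\section{A stable minimal plane with three sheets}\label{sec:model}

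\noindent We write points of $\R^3$ as $(\zeta,t)\in\C\times\R$ and denote the Euclidean metric by $g_E$. A surface with Euclidean unit normal $\nu$ and Euclidean mean curvature $H_E$ has mean curvature
\begin{equation}\label{eq:conformal}
e^{-f}(H_E-\partial_\nu f)
\end{equation}
in the metric $e^{2f}g_E$. The {\em Jacobi operator} of a two-sided surface is $\Lcal=\Delta+q$, where $q=|\II|^2+\Ric(\nu,\nu)$. It is the derivative of twice the mean curvature under normal variations.

Let $P=\{t=0\}$ be the horizontal plane. From now on $z$ is the coordinate on a second copy of $\C$. We put $r=|\zeta|$ on $P$, and $r=|z|^3$, $\theta=3\arg z$ on $\C$. Thus $(r,\theta)$ are polar coordinates on the triple cover $\zeta=z^3$.

\begin{lemma}\label{le:model}
For every $\varepsilon>0$ there are a smooth function $f$ on $\R^3$ with $|f|<\varepsilon$, a smooth immersion $D\colon\C\to\R^3$, and a smooth function $w$ on the disjoint union $\Sigma=P\sqcup\C$, such that:
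\begin{enumerate}[label=\rm(\roman*)]
\item $f=0$ for $|t|\ge1$, and $f=b(t)$ for $|\zeta|\ge7$, where $b(t)=t^2/4$ near $t=0$.
\item $D$ has range in $\{|t|<1\}$. For $r\ge1$ we have $D(z)=(z^3,u(z))$, where $u$ and all its derivatives with respect to $\zeta$ tend to $0$ as $r\to\infty$.
\item $P$ and $D$ are minimal in the metric $e^{2f}g_E$.
\item\label{super} $1/2\le w\le2$, $w=1$ for $r\ge8$, and $\Lcal w\le-1/4$ on $\Sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
We take $f=f_0+f_1+f_2$, with each term of modulus less than $\varepsilon/3$. Let $b$ be a smooth function supported in $(-1,1)$, with $|b|<\varepsilon/3$ and $b=t^2/4$ near $0$. Put $f_0=\chi(|\zeta|)b(t)$, where $0\le\chi\le1$, $\chi=0$ on $[0,2]$, and $\chi=1$ on $[3,\infty)$. The plane $P$ is minimal for $e^{2f_0}g_E$.

\smallskip
{\em Step 1: the immersion.} For small $s>0$, consider Enneper's minimal immersion
\[
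z\longmapsto\big(z^3-3s^2\bar z,\ 3s\,\mathrm{Re}\,z^2\big).
\]
After a reparametrization close to the identity, on $1\le r\le6$ it has the form $(z^3,u^-)$. Here $u^-/s\to3r^{2/3}\cos(2\theta/3)$ smoothly as $s\to0$. By the maximum principle, the part $r\le1$ lies in $\{|\zeta|\le1\}$.

On $\{r\ge3\}$, the minimal surface equation of $e^{2f_0}g_E$ for graphs $(z^3,u)$ has the solution $u=0$. Its linearization there is $\Delta_\zeta-1$. The Dirichlet problem for this operator is an isomorphism between the spaces of functions whose local $C^{2,\alpha}$, respectively $C^{0,\alpha}$, norms tend to zero at infinity. The function $K_{2/3}(r)\cos(2\theta/3)$ is a decaying solution, where $K_{2/3}>0$ is the modified Bessel function. Take $s$ times its boundary values as Dirichlet data. The implicit function theorem gives a decaying minimal graph $(z^3,u^+)$ with $u^+/s\to K_{2/3}(r)\cos(2\theta/3)$. By Schauder estimates, the decay and the convergence hold for all derivatives on $\{r\ge4\}$.

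Let $D$ be Enneper's surface for $r\le4$ and the graph of $u^+$ for $r\ge5$. In between, let it be the graph of a convex combination of $u^-$ and $u^+$, formed with a fixed radial cutoff function. On $1\le r\le6$ we then have
\[
u/s\to\varrho(r)\cos(2\theta/3),\qquad\varrho>0.
\]
Over the annulus $1\le|\zeta|\le6$ the surface $\Sigma$ has four sheets. Their heights divided by $s\varrho$ converge to
\[
0\quad\text{and}\quad\cos(2\theta/3+2\pi l/3),\quad l=0,1,2.
\]
The differences of these four functions have simple zeros in $\theta$, and no three of them agree at any point. So, for small $s$, the sheets meet along finitely many disjoint arcs which cross the annulus. Along each arc exactly two sheets meet, transversally and not orthogonally. We fix such an $s$, small enough that $D$ has range in $\{|t|<1\}$ and that $q\le-1/2$ on $\Sigma\cap\{r\ge6\}$. The latter is possible because $q=-1$ on that part of $P$.

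Call a point of $\Sigma$ {\em simple} if no other point has the same image. Since $\Sigma$ is properly immersed, simple points form an open set, and the image of $\Sigma$ is an embedded surface near their images. Enneper's surface meets itself and $P$ only along curves. Hence the nonsimple points with $r\le6$ form a compact set $Z$ of measure zero.

\smallskip
{\em Step 2: minimality.} The function $h=H_E-\partial_\nu f_0$ on $\Sigma$ is supported in $\{2\le r\le5\}$. By \eqref{eq:conformal}, we need $f_1$ with $\partial_\nu f_1=h$ on $\Sigma$.

Let two sheets $\Sigma_1,\Sigma_2$ meet along one of the arcs $\gamma$. Near $\gamma$, let $d$ be the signed Euclidean distance to $\Sigma_1$ and $\mathsf p$ be the nearest point projection onto $\Sigma_1$. For any function $a$ on $\Sigma_1$, the function
\[
F=d\cdot(h\circ\mathsf p)+a\circ\mathsf p
\]
satisfies $\partial_\nu F=h$ on $\Sigma_1$. Since the sheets are not orthogonal, $\mathsf p$ maps $\Sigma_2$ diffeomorphically to $\Sigma_1$ near $\gamma$. So the equation $\partial_\nu F=h$ on $\Sigma_2$ takes the form $Va=\tilde h$ on $\Sigma_1$. Here $\tilde h$ is a known smooth function, and $V$ is the image under the differential of $\mathsf p$ of the normal field of $\Sigma_2$.

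Along $\gamma$ the field $V$ is orthogonal to $\gamma$, and it is nonzero by transversality. We solve $Va=\tilde h$ with $a=0$ on $\gamma$ by integrating along $V$. Then $F=0$ on $\gamma$, and $F$ vanishes near the points of $\gamma$ with $r\notin[2,5]$. Multiply $F$ by a cutoff function equal to $1$ near $\gamma$ and supported in a thin tube. The product is as small as we like in the uniform norm.

Do this for every arc. The remaining error $h_1$ is supported in a compact set of simple points in $\{1<r<6\}$. It is removed by $d\cdot(h_1\circ\mathsf p)$, cut off at a small distance from the surface, where $d$ and $\mathsf p$ now refer to this embedded part of $\Sigma$. The sum $f_1$ of these corrections is supported in $\{|\zeta|<6,\ |t|<1\}$, and we can arrange $|f_1|<\varepsilon/3$.

\smallskip
{\em Step 3: stability.} Let $\Delta+q$ be the Jacobi operator of $\Sigma$ for $e^{2(f_0+f_1)}g_E$, and put $C_0=2+2\max_{r\le8}|q|$. Choose a smooth function $0\le\beta\le C_0$ on $\Sigma$, equal to $C_0$ near $Z$, whose support lies in $\{r<7\}$ and has very small area. Solve $\Delta\sigma=-\beta$ on $\{r\le8\}$ with zero boundary values. Then $\|\sigma\|_{C^1}\le C\|\beta\|_{L^4}$ is as small as we like.

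Put $w=1+\psi\sigma$, where $\psi$ is a fixed cutoff function equal to $1$ for $r\le7$ and supported in $\{r<8\}$. We may assume that $|w-1|\le1/4$ and $\Delta w\le-\beta+1/8$. Then
\[
(\Delta+q)w\le-1/4
\]
on $\{r\ge6\}$ and near $Z$. So this inequality can fail only on a compact set $E\subset\{r\le6\}$ of simple points.

Near the image of $E$, let $d$ again be the signed distance to the surface. Put $f_2=\tau\psi_1d^2$, where $\tau>0$ and $\psi_1\ge0$ is a cutoff function equal to $1$ near that image. We take its support in $\{|\zeta|<7,\ |t|<1\}$ and in the region where the image of $\Sigma$ is the embedded surface $\{d=0\}$. The function $f_2$ vanishes together with its gradient along $\Sigma$. Adding it changes neither the induced metric nor $\II$, and it decreases $q$ by $4\tau\psi_1e^{-2(f_0+f_1)}$. So \ref{super} holds for large $\tau$. With $\tau$ fixed, we cut $f_2$ off at a very small value of $|d|$. This has no effect near $\Sigma$, and it makes $|f_2|<\varepsilon/3$.
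\end{proof}

\section{From branched coverings of a torus to CMC surfaces}\label{sec:cmc}

\noindent Fix $\varepsilon>0$ and the objects of Lemma \ref{le:model}. Take a smooth embedded oriented torus $T_1\subset\R^3$ which agrees with $P$ in the ball of radius $4$ about the origin. For large $R$, let $T=R\,T_1$ be its dilate. Define $f_R$ to be $f$ on $\{|\zeta|\le7,\ |t|\le1\}$, and elsewhere to be $b$ composed with the signed distance to $T$. This is a smooth function with compact support and $|f_R|<\varepsilon$. Its derivatives are bounded independently of $R$. Set $g_R=e^{2f_R}g_E$, and let $B_R$ be a closed ball containing the $2$-neighborhood of $T$.

The notion of a $T$-surface depends only on the smooth torus, the point $0$, and the arc, which we take along the positive real axis of $P$. The complex structure of $T$ will be chosen below.

Given a $T$-surface $\pi\colon S\to T$, we define an immersion $Y_S\colon S\to\R^3$. On a component of $\pi^{-1}(\{(\zeta,0):|\zeta|<3R\})$ of degree three, let $z$ be the cube root of $\zeta\circ\pi$ which is positive on the marked arc. We use $z$ as a smooth coordinate and put
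\[
Y_S=D(z)\quad\text{if }r\le R,\qquad Y_S=\big(z^3,\psi(r/R)\,u(z)\big)\quad\text{if }r\ge R.
\]
Here $\psi$ is a fixed cutoff function equal to $1$ near $[0,1]$ and to $0$ on $[2,\infty)$. Everywhere else we put $Y_S=\pi$.

Give $S$ the complete metric $Y_S^*g_R$, and let $\nu$ be the $g_R$-unit normal of $Y_S$. Fix $\alpha\in(0,1)$. H\"older spaces on $S$ consist of functions with uniformly bounded local norms.

\begin{lemma}\label{le:cmc}
There are $R,\delta,C>0$ with the following property. Let $g$ be a metric on $B_R$ and $H\in\R$, with $\|g-g_R\|_{C^3}<\delta$ and $|H|<\delta$. Then to every $T$-surface $S$ one can assign a complete CMC-$H$ immersion $X_S\colon S\to(B_R,g)$ satisfying {\rm(i)} and {\rm(ii)} of Theorem \ref{th:main}. If $T$ is given the complex structure induced by $X_T$, then the complex structures $J_S$ induced by the immersions $X_S$ form a local rule.
\end{lemma}

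\begin{proof}
Until $R$ is fixed, all constants are independent of $S$ and of large $R$. Every point of $S$ has a neighborhood of fixed size on which $Y_S$ is a graph with uniformly bounded derivatives of each order. In particular $S$ has bounded geometry.

On the discs $\{r\le R\}$ about the points of $\pi^{-1}(0)$, the immersion $Y_S$ is a piece of $P$ or of $D$, and so it is minimal. Off these discs, as $R\to\infty$, the pair $(Y_S,g_R)$ is locally closer and closer in $C^\infty$ to the plane $P$ in the metric $e^{2b(t)}g_E$. That plane is minimal and has $q=-1$. Hence the mean curvature of $Y_S$ tends to zero in $C^1$, uniformly in $S$. Transfer $w$ to these discs and extend it by $1$. For large $R$ the Jacobi operator $\Lcal$ of $Y_S$ satisfies
\begin{equation}\label{eq:barrier}
\Lcal w\le-1/4,\qquad 1/2\le w\le2 .
\end{equation}

\begin{claim}\label{cl:decay}
There are $c,C>0$ with the following property. Let $\Lcal'$ be a linear second order operator whose coefficients differ from those of $\Lcal$ by at most $c$. If $\Lcal'\phi=0$ and $|\phi|\le1$ on the ball of radius $L$ about $p\in S$, then $|\phi(p)|\le Ce^{-cL}$.
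\end{claim}

\begin{proof}
Fix a small $\rho>0$ below the injectivity radius. For $x\in S$ consider
\[
w_x=(1-\tau)w+2\tau\rho^{-2}\dist(x,\cdot)^2
\]
on the $\rho$-ball about $x$. By \eqref{eq:barrier}, if $c$ and $\tau>0$ are small then $\Lcal'w_x<0$. Also $w_x>0$, and $w_x\ge w$ on the boundary. If $\Lcal'\phi=0$ on this ball, the maximum principle for $\phi/w_x$ shows that $|\phi(x)|/w(x)$ is at most $1-\tau$ times the maximum of $|\phi|/w$ on the ball. Iterating this inequality proves the claim.
\end{proof}

The claim shows that $\Lcal\colon C^{2,\alpha}(S)\to C^{0,\alpha}(S)$ is injective. It is also onto, with a uniformly bounded inverse. Indeed, by \eqref{eq:barrier} the equation $\Lcal\phi=h$ with zero boundary values is solvable on every smoothly bounded compact domain, and $|\phi|\le4w\sup|h|$. Now exhaust $S$ and use the Schauder estimates \cite{GT}.

Let $\mathcal H(\phi,g)$ be twice the mean curvature of $Y_S+\phi\nu$ in the metric $g$. It is a quasilinear operator in $\phi$ whose coefficients involve $g$ and its first derivatives. If $\|\phi\|_{C^{2,\alpha}}\le\delta_0$ and $\|g-g_R\|_{C^3}\le\delta_0$, then its derivative in $\phi$ differs from $\Lcal$ by an operator whose coefficients have $C^{0,\alpha}$ norm at most $C\delta_0$. Fix $\delta_0$ so small that
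\[
\phi\longmapsto\phi-\Lcal^{-1}\big(\mathcal H(\phi,g)-2H\big)
\]
has Lipschitz constant at most $1/2$ on the closed $\delta_0$-ball. Then fix $R$ large and $\delta<\delta_0$ small, so that this map sends $0$ into the $\delta_0/2$-ball. It has a unique fixed point $\phi_S$ in the $\delta_0$-ball.

The map $X_S=Y_S+\phi_S\nu$ is a CMC-$H$ immersion, smooth by elliptic regularity. Its metric is comparable to that of $Y_S$, so it is complete. Its second fundamental form is uniformly bounded. If $\delta_0$ was chosen small enough, \eqref{eq:barrier} gives $\Lcal_Xw\le-1/8\le-w/16$ for its Jacobi operator $\Lcal_X=\Delta+q$. For compactly supported $\phi$, integration by parts gives
\[
\int|\nabla\phi|^2-q\phi^2=\int w^2|\nabla(\phi/w)|^2-\frac{\Lcal_Xw}{w}\,\phi^2\ \ge\ \frac1{16}\int\phi^2 .
\]

It remains to check Definition \ref{def:rule}. Identify $(T,J_T)$ with some $\C/\Lambda$, keeping the point $0$. Constants may now depend on $R$, $g$, and $H$, but not on $S$.

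Outside the discs $\{r\le1\}$ about the branch points, the metrics $X_S^*g$, $Y_S^*g_R$, and the flat metric are uniformly comparable. On these discs the first two are comparable to $|dz|^2$, and the third to $|z|^4|dz|^2$. This proves \ref{A}. It also shows that the flat metric is at most a constant times $Y_S^*g_R$.

If $S$ has no branch points, then $Y_S=\pi$, and uniqueness gives $\phi_S=\phi_T\circ\pi$. This is \ref{B}.

For \ref{C}, let $\Phi\colon V\to S'$ be a morphism, and let $V$ contain the flat $L$-ball about $p$. The components of $\pi^{-1}(\{(\zeta,0):|\zeta|<3R\})$ have bounded flat diameter. If such a component lies in $V$, then $\Phi$ maps it isomorphically onto a component in $S'$, respecting the mark. Hence $Y_{S'}\circ\Phi=Y_S$ on a $Y_S^*g_R$-ball about $p$ whose radius tends to infinity with $L$.

On this ball, $\phi_S$ and $\phi_{S'}\circ\Phi$ solve the same equation. Their difference is therefore annihilated by an average $\Lcal'$ of linearizations of $\mathcal H$. Claim \ref{cl:decay} applies to $\Lcal'$, provided $\delta_0$ was chosen small. So the difference tends to zero on the unit ball about $p$ as $L\to\infty$, uniformly in $S$, $S'$, and $p$. Since it is bounded in $C^2$, it also tends to zero in $C^1$. Thus $X_S^*g$ and $\Phi^*X_{S'}^*g$ are arbitrarily close at $p$ when $L$ is large, which proves \ref{C}.
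\end{proof}

\section{Completion of the proof of Theorem \ref{th:main}}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Take $f_R$, $B_R$, and $\delta$ from Section \ref{sec:cmc} for the given $\varepsilon$. Choose coordinates centered at a point of $U$ in which $g_0$ is Euclidean at the origin. For small $\lambda>0$, let $\sigma_\lambda\colon B_R\to U$ be the map $x\mapsto\lambda x$ in these coordinates. Then $\lambda^{-2}\sigma_\lambda^*g_0\to g_E$ in $C^\infty(B_R)$ as $\lambda\to0$. Fix $\lambda$ such that
\[
\lambda H_0<\delta\qquad\text{and}\qquad\big\|e^{2f_R}\lambda^{-2}\sigma_\lambda^*g_0-g_R\big\|_{C^3}<\delta .
\]
Put $B=\sigma_\lambda(B_R)$ and $f=f_R\circ\sigma_\lambda^{-1}$, extended by zero. Let $\mathcal U$ be the set of metrics $g$ with $\|\lambda^{-2}\sigma_\lambda^*g-g_R\|_{C^3}<\delta$. It is a $C^3(B)$-neighborhood of $e^{2f}g_0$.

Let $g\in\mathcal U$ and $|H|\le H_0$. Lemma \ref{le:cmc}, applied to the metric $\lambda^{-2}\sigma_\lambda^*g$ and the number $\lambda H$, gives immersions $X_S$ and a local rule. Given an open Riemann surface $M$, Theorem \ref{th:rule} provides a $T$-surface $S$ and a biholomorphism $\iota\colon(S,J_S)\to M$. Then
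\[
X=\sigma_\lambda\circ X_S\circ\iota^{-1}\colon M\to(B,g)
\]
is a complete conformal CMC-$H$ immersion. Properties (i) and (ii) follow from those of $X_S$ by scaling.
\end{proof}

\begin{proof}[Proof of Corollary \ref{co:generic}]
Let $\mathcal O(H_0)$ be the union of the open sets $\mathcal U$ just constructed, over all choices of $g_0$, $U$, and $\varepsilon$. It is open in the compact-open $C^3$ topology and it is $C^0$-dense. This is (a).

If $N$ is noncompact, then $U$ can be taken outside any given compact set. So $\mathcal O(H_0)$ is also dense in the compact-open $C^\infty$ topology. Intersecting over $H_0=1,2,\ldots$ gives (b).

For (c), take $g_0=g_E$ and $H=0$. Then the preceding proof works for every $\lambda>0$. The function $f_R(x/\lambda)$ is bounded by $\varepsilon$, and its derivatives of each positive order tend uniformly to zero as $\lambda\to\infty$.
\end{proof}

\begin{remark}\label{re:sharp}
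Fix $|H|<1$. On a closed hyperbolic $3$-manifold, no metric sufficiently $C^1$-close to the hyperbolic one is $H$-universal. To see this, let $\beta=\log x_3$ in the upper half-space model of $\h^3$. Then $|\nabla\beta|=1$ and $\nabla^2\beta=d\beta\otimes d\beta-g_{\h^3}$. On a CMC-$H$ surface, writing $a=\langle\nabla\beta,\nu\rangle$, we get
\[
\Delta\beta=-(1+a^2-2Ha)\le-(1-H^2).
\]
For a uniformly $C^1$-close metric we still have $\Delta\beta\le-c<0$ and $|\nabla\beta|\le2$. So $e^{\tau\beta}$ is positive and strictly superharmonic for small $\tau>0$. A conformal CMC-$H$ immersion of $\C$ would lift to $\h^3$, but $\C$ carries no such function.
\end{remark}

\end{document}
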